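\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Cs}{\mathbb C^\star}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\uA}{\underline A}
\newcommand{\sym}{\mathfrak S}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ee}{\mathbf e}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

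\begin{document}

\title[Sparse systems with arbitrary coefficient functions]{Permuting the solutions of sparse systems with arbitrary coefficient functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esterov and Lang computed the braid monodromy and the Galois group of one equation $\vp(x,y)=0$ in one unknown $x$, for $\vp$ generic with respect to its support. We extend their theorem in three ways. First, the coefficients may be arbitrary functions on an arbitrary variety, each multiplied by a generic constant. Second, we treat $n$ equations in $n$ unknowns and any number of parameters, with no restriction on the supports. Third, when the exponents of the parameters avoid finitely many linear relations, we show that the Galois group is the generic one for every choice of non-zero coefficients. The main tool is a Zariski theorem for generic translates in a torus.
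\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{One equation}\label{sec:one}
Let $Y$ be a smooth irreducible complex variety, and let $\uA\subset\Z$ be a finite set with least element $0$ and greatest element $N>0$. We study the polynomial
\[
\vp(x):=\sum_{j\in\uA}t_j\,c_j(y)\,x^j,
\]
where the $t_j\in\Cs$ are constants and the $c_j$ are regular functions without zeros on $Y$. After shrinking $Y$, this allows any non-zero rational functions.

Let $Y^\circ\subset Y$ be the locus where $\vp$ has $N$ distinct roots, and let $\cN$ be the set of roots at a base point $y_0\in Y^\circ$. Following the roots along loops maps $\pi_1(Y^\circ,y_0)$ to the braid group $B^\star_\cN$ of $\Cs$. The image is the \textit{braid monodromy group} $B_\vp$. The underlying permutations form the Galois group $G_\vp$ of $\vp$ over $\C(Y)$, see \cite{Ha}.

Esterov and Lang determined both groups when $\vp$ is a Laurent polynomial in $(x,y)$ that is generic with respect to its support \cite[Theorems 1.1 and 1.3]{EL}. The case of independent coefficients had been treated in \cite{EL1,EL2}, and the supports giving a full symmetric group are also described in \cite{EL3}. The answer involves two constraints.

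The first comes from $d:=\gcd(\uA)$. The set of roots is invariant under the group $\mu_d$ of $d$-th roots of unity, so $B_\vp$ lies in the group $B^\star_{\cN,d}$ of braids traced by $\mu_d$-invariant configurations. The second comes from the homomorphism $\ind:B^\star_\cN\to\Z$ given by the winding number of the product of the strands. By Vieta's formula, $\ind(B_\vp)$ is the group $\vt\Z$ of winding numbers of $c_0/c_N$ along loops in $Y$. Here $\vt=0$ if $c_0/c_N$ is constant. Otherwise $\vt$ is the largest integer such that $c_0/c_N$ is a $\vt$-th power in $\C(Y)$.

We show that these remain the only constraints for arbitrary functions $c_j$, with one evident exception. Call the family \textit{isotrivial} if $c_j=\kappa_j\,\alpha\,\beta^{j/d}$ for some constants $\kappa_j$ and invertible functions $\alpha,\beta$ on $Y$. The roots then only undergo a common rescaling. Throughout, we write $\ee(\xi):=\exp(2\pi\sqrt{-1}\,\xi)$, coordinatewise for vectors.

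\begin{theorem}\label{thm:one}
Assume that $|\uA|=2$ or that the family is not isotrivial. Then, for $t$ in a dense Zariski-open subset of $(\Cs)^{\uA}$, we have
\[
B_\vp=B^\star_{\cN,d}\cap\ind^{-1}(\vt\Z)
\]
and
\[
G_\vp\simeq\Big\{(\xi_1,\dots,\xi_{N/d},\sigma)\in\mu_d\wr\sym_{N/d}\;:\;\textstyle\prod_j\xi_j\in\langle\ee(\vt/d)\rangle\Big\}.
\]
\end{theorem}

\begin{remark}\label{rem:one}
\textbf{1.} For generic Laurent polynomials $c_j$, the integer $\vt$ and the conclusion are those of \cite{EL}. In Theorem \ref{thm:one}, the $c_j$ may have multiple or common factors, and $\vt$ is no longer a function of the support. For instance, $t_0(y-1)^2+t_2x^2+t_4(y+1)^4x^4$ has $\vt=2$ and a Galois group of order $4$. A generic polynomial with the same support has a group of order $8$.

\textbf{2.} The constants $t_j$ cannot be dispensed with. If $p$ is a composition of two non-linear polynomials, then $p(x)+y$ has an imprimitive Galois group, even when $d=1$.
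\end{remark}

\subsection{Several equations}\label{sec:several}
Put $M:=\Z^n\times\Z^k$ and $P:=\{0\}\times\Z^k$. We view a point $p=(x,y)\in(\Cs)^n\times(\Cs)^k$ as the character $a\mapsto p^a$ of $M$, and write $p|_\Lambda$ for its restriction to a sublattice $\Lambda$. Given finite sets $A_1,\dots,A_n\subset M$, consider the system
\begin{equation}\label{eq:system}
f_i(p):=\sum_{a\in A_i}t_{i,a}\,p^a=0,\qquad i=1,\dots,n,
\end{equation}
with unknowns $x$, parameters $y$ and constant coefficients $t\in\T:=(\Cs)^A$. We may assume that $0\in A_i$ for all $i$. For $I\subset\{1,\dots,n\}$, let $L_I$ be the lattice generated by $\bigcup_{i\in I}A_i$. We assume that
\[
\rk(L_I+P)\geqslant|I|+k\quad\text{for all }I.
\]
By \cite{Be}, this only says that the number $N$ of solutions for generic $(t,y)$ is positive. Let $\cN$ be the set of solutions $p=(x,y_0)$ over a base point $y_0$.

It is convenient to record braids by logarithms. An \textit{increment} of $\cN$ is a map $\Delta:\cN\to\Hom(M,\C)=\C^{n+k}$ such that $\sigma_\Delta:p\mapsto p\,\ee(\Delta(p))$ is a permutation of $\cN$. The same definition applies to any finite subset of a torus. Increments form a group under $(\Delta\Delta')(p):=\Delta(p)+\Delta'(\sigma_\Delta p)$. A loop $\gamma$ of parameters lifts to paths $\gamma_p$, $p\in\cN$, and has the increment
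\[
\Delta_\gamma(p):=\frac1{2\pi\sqrt{-1}}\int_{\gamma_p}d\log p .
\]
Let $\widehat B_A$ be the group of all $\Delta_\gamma$. The permutations $\sigma_\Delta$, $\Delta\in\widehat B_A$, form the Galois group $G_A$ of \eqref{eq:system} over $\C(y)$. Forgetting the last $k$ coordinates of the increments gives a subgroup $B_A$ of $\Z^n\wr\sym_N$. For $n\geqslant2$, this wreath product is the braid group of $(\Cs)^n$ on $N$ strands, and $B_A$ is the braid monodromy group.

To describe $\widehat B_A$, we cut the system into blocks. Call $I$ \textit{square} if $\rk(L_I+P)=|I|+k$, and \textit{frozen} if $\rk L_I=|I|$. Frozen sets are square. By submodularity of the rank, both classes are closed under unions. Let $F$ be the largest frozen set, and choose a chain of square sets
\[
F=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r=\{1,\dots,n\}
\]
that cannot be refined. Put $J_j:=I_j\setminus I_{j-1}$, and let $M_j$ be the saturation of $L_{I_j}+P$ in $M$. After a monomial change of the unknowns, we have $x=(x^{(0)},\dots,x^{(r)})$, where $M_j$ is the lattice of monomials in $y,x^{(0)},\dots,x^{(j)}$. Let $\cN_j$ be the projection of $\cN$ to these coordinates.

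For $j\geqslant1$, the \textit{$j$-th block} consists of the equations indexed by $J_j$. Write $u:=x^{(j)}$, $z:=(y,x^{(0)},\dots,x^{(j-1)})$ and $p^a=z^{a'}u^{\bar a}$. The block is the square system
\begin{equation}\label{eq:block}
\sum_{a\in A_i}c_{i,a}\,u^{\bar a}=0,\qquad i\in J_j,
\end{equation}
evaluated at $c_{i,a}=t_{i,a}z^{a'}$. By the Poisson formula \cite[Corollary 1.3]{DS}, the product of the solutions of \eqref{eq:block} for generic $c$ is $\pm\prod_v\Res_v(c)^v$. Here $v$ runs over the primitive integer vectors, $\Res_v$ is the sparse resultant of the initial forms in the direction $v$, and $s^v:=(s^{v_1},s^{v_2},\dots)$. Each non-constant $\Res_v$ is, up to sign, a power of an irreducible polynomial, and the exponent is given combinatorially in \cite{DS}. Collecting these powers, we write
\begin{equation}\label{eq:poisson}
\prod_{\text{solutions of \eqref{eq:block}}}u\;=\;\pm\prod_{R\in\cR_j}R(c)^{v_R}
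\end{equation}
with pairwise non-proportional irreducible polynomials $R$ and integer vectors $v_R$.

For $R\in\cR_j$, consider the lattice generated by the differences $a-b$, where $a,b\in A_i$ and $R$ involves both $c_{i,a}$ and $c_{i,b}$. Let $\Lambda_R$ be its intersection with $M_{j-1}$. We say that $R$ is \textit{frozen} if $\Lambda_R\subset\Q L_F$. The substitution $c_{i,a}=t_{i,a}z^{a'}$ turns $R$ into
\begin{equation}\label{eq:Q}
z^{w_R}\,Q_R(z),
\end{equation}
where $w_R$ is the exponent of any one of its terms and $Q_R$ has exponents in $\Lambda_R$ (see Section \ref{sec:obstructions}).

\begin{theorem}\label{thm:main}
For $(t,y_0)$ in a dense Zariski-open subset of $\T\times(\Cs)^k$, an increment $\Delta$ belongs to $\widehat B_A$ if and only if it satisfies the following conditions.

\smallskip
{\rm(i)} For every square set $I$, the restriction of $\Delta(p)$ to $L_I+P$ depends only on $p|_{L_I+P}$. In particular, $\Delta$ induces an increment of each $\cN_j$.

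\smallskip
{\rm(ii)} Every $\Delta(p)$ vanishes on $L_F$.

\smallskip
{\rm(iii)} For every $j\geqslant1$, there are functions $\ell_R:\cN_{j-1}\to\C$, $R\in\cR_j$, such that
\begin{equation}\label{eq:sum}
\sum_{p\in\cN_j\text{ over }z}\Delta^{(j)}(p)=\sum_{R\in\cR_j}\big(\Delta(z)(w_R)+\ell_R(z)\big)\,v_R
\end{equation}
for all $z\in\cN_{j-1}$. Here $\Delta^{(j)}$ is the $x^{(j)}$-component of $\Delta$, and $\ell_R(z)$ is required to depend only on $z|_{\Lambda_R}$, to satisfy $\ee(\ell_R(z))=Q_R(\sigma_\Delta z)/Q_R(z)$, and to vanish if $R$ is frozen.
\end{theorem}

With a single block, the answer takes the same form as for one equation. Let $K\subset(\Cs)^n$ be the finite group of points at which all the $x$-monomials of \eqref{eq:system} equal $1$. The $K$-equivariant permutations of $\cN$ form a wreath product $K\wr\sym_{N/|K|}$. Put $\underline{\ind}(\sigma):=\prod_x\sigma(x)/x\in K$, where $x$ runs over representatives of the $K$-orbits. For an increment, let $\ind(\Delta)\in\Z^n$ be the sum of the $x$-components of the $\Delta(p)$.

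\begin{corollary}\label{cor:irr}
Assume that no non-empty proper subset of $\{1,\dots,n\}$ is square, and that $\rk L_{\{1,\dots,n\}}>n$. Define
\[
\cI:=\Big\{\sum_{R\in\cR_1}\langle w_R,h\rangle\,v_R:h\in\Z^k\Big\}+\sum_{\Lambda_R\neq0}\Z\,v_R\;\subset\;\Z^n .
\]
For generic $t$, the group $B_A$ consists of the $K$-invariant increments with $\ind(\Delta)\in\cI$, and
\[
G_A=\underline{\ind}^{\,-1}\big(\ee(\cI/|K|)\big)\subset K\wr\sym_{N/|K|}.
\]
\end{corollary}

\begin{example}
\textbf{1.} Take two generic combinations of $1$, $x_1^d$, $x_2^d$ and $y^\vt x_1^dx_2^d$, with $\vt\neq0$. Then $K=\mu_d^2$, all the $\Lambda_R$ vanish, and $\cI=\Z\cdot(d\vt,d\vt)$. Hence $G_A$ has index $d\gcd(d,\vt)$ in $\mu_d^2\wr\sym_2$.

\textbf{2.} Take $t_1x_1^6=t_2y$ and $(t_3+t_4x_1^3)\,x_2^2=t_5+t_6x_1^2$. Here $F=\{1\}$, and $G_A$ permutes the six values of $x_1$ cyclically. By (iii), the kernel of this action consists of the sign changes of $x_2$ of the form $\varepsilon(x_1^2)\,\varepsilon'(x_1^3)$. There are $16$ of them, so $|G_A|=96$. The group is the same if $y=1$ and all six coefficients vary. The description of non-sharp supports in \cite[Section 3.3]{EL} gives $2^6\cdot6$ for that system, so it needs a correction in such cases.
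\end{example}

\subsection{Arbitrary and special coefficients}\label{sec:coefficients}
The passage to arbitrary coefficient functions rests on a general statement. Let $U$ be the complement of a hypersurface in a torus $\T$, and let $c:Y\to\T$ be a morphism from a smooth irreducible variety. Put $H:=c_*\pi_1(Y)\subset\pi_1(\T)$, and let $S\subset\T$ be the subtorus such that $H$ has finite index in $\pi_1(S)$. Let $U'\supset U$ be the complement of the $S$-invariant components of the hypersurface. The action of $S$ embeds $\pi_1(S)$ in the centre of $\pi_1(U')$.

\begin{theorem}\label{thm:zariski}
For $t$ in a dense Zariski-open subset of $\T$, the image of the map $\pi_1\big((tc)^{-1}U\big)\to\pi_1(U)$ is the preimage of $H$ under $\pi_1(U)\to\pi_1(U')$. In particular, it is a normal subgroup that depends only on $H$.
\end{theorem}

Consider now any square system $\sum_a t_{i,a}c_{i,a}(y)x^a=0$, where the $c_{i,a}$ are invertible functions on $Y$. Choose $k$ loops generating $\pi_1(Y)$, and let $b_{i,a}\in\Z^k$ list the winding numbers of $c_{i,a}$ along them. The monomials $y^{b_{i,a}}$ on $(\Cs)^k$ define the same lattice $H$ as the functions $c_{i,a}$. We apply Theorem \ref{thm:zariski} to the complement of the branching locus in the torus of coefficients and obtain the following.

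\begin{corollary}
For generic $t$, the system $\sum_a t_{i,a}c_{i,a}(y)x^a=0$ has the same braid monodromy group and the same Galois group as the system \eqref{eq:system} with supports $A_i=\{(a,b_{i,a})\}$. Both groups are therefore given by Theorem \ref{thm:main}, or by Theorem \ref{thm:one} for one non-isotrivial equation.
\end{corollary}

The two sets of solutions are identified along any path in $U$; by normality, the choice is irrelevant.

By Remark \ref{rem:one}, some genericity is needed for certain supports. Our last theorem says that, for the Galois group, these supports are exceptional. Fix finite index sets $A_1,\dots,A_n$ and exponents $\bar a\in\Z^n$ for $a\in A_i$. Repetitions are allowed, and the mixed volume $N$ is assumed positive.

\begin{theorem}\label{thm:all}
There is a finite set $\mathcal E\subset\Z^A\setminus\{0\}$, depending only on the exponents $\bar a$, with the following property. Let the vectors $b_{i,a}\in\Z^k$ satisfy $\sum e_{i,a}b_{i,a}\neq0$ for all $e\in\mathcal E$. Then, for {\em every} $t\in(\Cs)^A$, the system
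\[
\sum_{a\in A_i}t_{i,a}\,x^{\bar a}y^{b_{i,a}}=0,\qquad i=1,\dots,n,
\]
has $N$ simple solutions for generic $y$, and its Galois group over $\C(y)$ is the same as for generic $t$.
\end{theorem}

For $n=1$ and such supports, \cite[Theorem 1.1]{EL} thus holds with no genericity assumption at all.

\subsection{Discussions}

\subsubsection{Earlier work on systems}
Giving each coefficient its own parameter turns \eqref{eq:system} into the general system with prescribed supports. Its Galois group was computed in \cite{E} for reduced irreducible supports, in \cite{EL2} for a class of non-reduced supports, and in \cite[Problem 2]{EL} for reducible pairs in two variables; see also the survey \cite{SY}. Barnhart, Brysiewicz, Burr and Yahl \cite{BBBY} show that, in many cases, a single varying coefficient already yields the full symmetric group. These settings are instances of Theorem \ref{thm:main}. For irreducible supports, with or without parameters, Corollary \ref{cor:irr} gives a positive answer to the question of \cite[Section 1.4.2]{EL}. Theorem \ref{thm:zariski} addresses the question of \cite[Section 1.3.2]{EL} for fundamental groups.

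\subsubsection{Origin of the methods}
The role of the product of the roots was found by Esterov and Lang \cite{EL2,EL}. Lemma \ref{lem:nori} is a variant of Nori's \cite[Lemma 1.5]{No}. For related extensions of Zariski's theorem see \cite{Sh,Ko}, and for monodromy over generic level sets see \cite{BBBY}. Proposition \ref{prop:disc} adapts to logarithms the argument of \cite{Ha,E}, which combines double transitivity with a transposition. Lemma \ref{lem:type} is a form of Kapranov's argument \cite{Ka}, also used in \cite{EL}. Theorem \ref{thm:one} takes the case of independent coefficients \cite{EL1} as an input. Theorem \ref{thm:all} is deduced from the toric Bertini theorem of Fuchs, Mantova and Zannier \cite{FMZ}.

\subsubsection{What is left open}
We do not know whether Theorem \ref{thm:all} holds for braid monodromy groups, and we do not make the set $\mathcal E$ explicit. For $n\geqslant2$ we work in the braid group of the torus, and do not treat the finer fibred braid groups of \cite[Problem 2]{EL}.

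\section{Proofs for arbitrary coefficients}

This section contains the proofs of Theorems \ref{thm:zariski} and \ref{thm:one}, together with the facts on discriminants needed later. Open sets of varieties are Zariski-open.

\subsection{Meridians}
Let $\Omega$ be a dense open subset of a smooth irreducible variety $X$, and let $Z\subset X\setminus\Omega$ be an irreducible hypersurface. A \textit{meridian} of $Z$ is a based loop that runs to a small disc transversal to $Z$ at a generic point, goes around its boundary, and returns. The meridians of $Z$ form one conjugacy class of $\pi_1(\Omega)$. Recall that $\pi_1(\Omega)\to\pi_1(X)$ is surjective, and that its kernel is generated by the meridians of all such $Z$.

\begin{lemma}\label{lem:nori}
Let $q:X\to V$ be a dominant morphism to a smooth variety. There is a dense open set $\mathscr O\subset V$ with the following property. For every base point $o\in\Omega$ with $t:=q(o)\in\mathscr O$, the image of $\pi_1(\Omega\cap q^{-1}(t),o)$ in $\pi_1(\Omega,o)$ contains all meridians of all hypersurfaces $Z$ as above that dominate $V$.
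\end{lemma}

\begin{proof}
By \cite[Corollaire 5.1]{Ve}, we can choose $\mathscr O$ so that $\Omega':=\Omega\cap q^{-1}(\mathscr O)$ is a locally trivial fibration over $\mathscr O$. The fundamental group of the fibre then maps onto the kernel of $\pi_1(\Omega')\to\pi_1(\mathscr O)$. If $Z$ dominates $V$, any meridian of $Z$ can be drawn in $\Omega'$ with its disc inside $q^{-1}(\mathscr O)$. It therefore lies in this kernel.
\end{proof}

\begin{lemma}\label{lem:move}
Let $c:Y\to\T$ be a morphism from an irreducible variety to a torus, and let $Z\subset\T$ be an irreducible hypersurface. Then $\{(y,t):tc(y)\in Z\}$ is an irreducible hypersurface of $Y\times\T$. It dominates $\T$ unless $c(y)^{-1}Z$ is independent of $y$.
\end{lemma}

\begin{proof}
The automorphism $(y,t)\mapsto(y,tc(y))$ maps this set to $Y\times Z$. Its projection to $\T$ is irreducible and contains all the hypersurfaces $c(y)^{-1}Z$.
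\end{proof}

\subsection{Proof of Theorem \ref{thm:zariski}}
A non-constant morphism $Y\to\Cs$ is dominant, and hence non-trivial on $\pi_1$. So a character of $\T$ is constant on $c(Y)$ if and only if it vanishes on $H$. It follows that the elements $c(y)/c(y_0)$ lie in $S$, and in no smaller closed subgroup.

Let $Z$ be a component of $\T\setminus U$ that is not $S$-invariant. Its stabiliser is a closed subgroup, so $c(y)^{-1}Z$ varies with $y$. Apply Lemmas \ref{lem:nori} and \ref{lem:move} to $X=Y\times\T$ and $\Omega=\{(y,t):tc(y)\in U\}\simeq Y\times U$. For generic $t$, the image of $\pi_1((tc)^{-1}U)$ in $\pi_1(U)$ contains all meridians of all such $Z$. Hence it contains the kernel of $\pi_1(U)\to\pi_1(U')$.

Finally, $tc$ maps the whole of $Y$ into one $S$-orbit of $U'$, and $\pi_1((tc)^{-1}U)\to\pi_1(Y)$ is surjective. The image in $\pi_1(U')$ is therefore $H$.\qed

\subsection{The branching locus of a block}\label{sec:branching}
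In this subsection we consider a system
\[
g_i(u):=\sum_{a\in A_i}c_{i,a}u^{\bar a}=0,\qquad i=1,\dots,n,\qquad u\in T:=(\Cs)^n,
\]
with independent coefficients $c\in\C^A$. The exponents $\bar a$ may repeat, and $0$ is an exponent of each equation. Let $\bar L_J$ be the lattice generated by the exponents of the equations in $J$. We assume that $\bar L:=\bar L_{\{1,\dots,n\}}$ has rank $n$, and that
\begin{equation}\label{eq:irr}
\rk\bar L_J>|J|\quad\text{for every non-empty proper subset }J.
\end{equation}
Let $K\subset T$ be the annihilator of $\bar L$, and let $\nu$ be the number of $K$-orbits of solutions of a generic system. Let $\cG\subset(\Cs)^A$ be the torus of all points $(\lambda_iu^{\bar a})_{i,a}$ with $\lambda\in(\Cs)^n$ and $u\in T$.

For $v\in\Z^n\setminus\{0\}$, let $Z_v\subset\C^A$ be the closure of the set of systems whose initial forms in the direction $v$ have a common zero in $T$. There are finitely many such sets. Each is a proper irreducible $\cG$-invariant subvariety that does not depend on at least one of the coefficients. The polynomials $R$ in \eqref{eq:poisson} are equations of hypersurfaces $Z_v$. Outside the $Z_v$, the number of solutions counted with multiplicity is constant \cite{Be}.

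Let $D$ be the closure of the set of systems with a degenerate solution, and let $U$ be the complement of $D\cup\bigcup_vZ_v$ in $(\Cs)^A$. The solutions form a covering of $U$.

Given subsets $E_i\subset A_i$, we say that an irreducible hypersurface $Z\subset\C^A$ has \textit{type} $E$ if it is $\cG$-invariant and its tangent hyperplane at a generic point has an equation
\begin{equation}\label{eq:tangent}
\sum_i\lambda_i\sum_{a\in E_i}u^{\bar a}\,dc_{i,a}=0,\qquad\lambda\in(\Cs)^n,\quad u\in T.
\end{equation}
The equation of $Z$ then involves exactly the coefficients indexed by $E$.

\begin{lemma}\label{lem:type}
{\rm(a)} Every $Z_v$ that is a hypersurface has a type.

{\rm(b)} Let $Z$ and $Z'$ have types $E$ and $E'$, and let $s\in(\Cs)^A$. Then $sZ=Z'$ if and only if $Z=Z'$ and $s$ agrees on $E$ with an element of $\cG$.
\end{lemma}

\begin{proof}
(a) At a generic point of $Z_v$, the initial forms have a common zero $u$. The linear space of all systems whose initial forms vanish at $u$ passes through this point and lies in $Z_v$. Hence the tangent hyperplane is a linear combination of the equations of this space. We take for $E_i$ the index set of the $i$-th initial form if its coefficient in the combination is generically non-zero, and $E_i=\varnothing$ otherwise.

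(b) The condition is clearly sufficient. Conversely, suppose that $sZ=Z'$, and compare \eqref{eq:tangent} at a generic point $c\in Z$ with the corresponding equation at $sc\in Z'$. We get $E=E'$ and, after scaling, $\lambda_iu^{\bar a}=s_{i,a}\lambda'_iu'^{\bar a}$ for $a\in E_i$. So $s$ agrees on $E$ with an element of $\cG$, and $Z'=sZ=Z$.
\end{proof}

Let $W$ be the group of $K$-invariant increments $\Delta$ of a fibre over $U$ such that $\sum_u\Delta(u)=0$. It is trivial if $\nu=1$.

\begin{proposition}\label{prop:disc}
Assume that $\nu\geqslant2$. Then $D$ is an irreducible hypersurface of type $A$, and no translate of $D$ lies in a set $Z_v$. A generic system of $D$ has one $K$-orbit of double solutions and $\nu-2$ orbits of simple solutions. The increments of the meridians of $D$ generate $W$.
\end{proposition}

\begin{proof}
Replacing $T$ by $T/K$ changes none of $D$, $Z_v$, $\cG$ and $W$. We may therefore assume that $\bar L=\Z^n$.

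\textit{Step 1: pairs of solutions.} For distinct $u,u'\in T$, let $J$ be the set of $i$ such that $u$ and $u'$ agree on $\bar L_{\{i\}}$. It is a proper subset, and $g(u)=g(u')=0$ imposes $2n-|J|$ independent linear conditions on $c$. If $J\neq\varnothing$, the pairs with this $J$ form a set of dimension at most $2n-\rk\bar L_J<2n-|J|$. So, over a dense open set $U^\circ\subset U$, any two distinct solutions have $J=\varnothing$.

The space of triples $(c,u,u')$, where $c\in U^\circ$ and $u\neq u'$ are solutions, is thus a non-empty open subset of a vector bundle over a dense open subset of $T\times T$. It is connected, and its fundamental group maps onto $\pi_1(T\times T)$. Consequently, the monodromy acts transitively on the triples $(u,u',\delta)$, where $u\neq u'$ are solutions and $\ee(\delta)=u'/u$.

\textit{Step 2: a double solution.} For generic $g_1,\dots,g_{n-1}$, the curve $C:=\{g_1=\dots=g_{n-1}=0\}$ is smooth. It is irreducible by Khovanskii's theorem \cite{Kh}, whose hypothesis is \eqref{eq:irr} for the non-empty subsets of $\{1,\dots,n-1\}$. Map $C$ to projective space by the monomials of $g_n$. By Step 1, a generic hyperplane meets the image in $\nu\geqslant2$ distinct points. The image is thus a curve that does not lie in a line, and its generic point is not a flex. Hence some $g_n$ vanishes to order exactly $2$ at a point of $C$. This gives an isolated solution of multiplicity $2$.

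\textit{Step 3: the hypersurface $D$.} The variety $\mathcal U:=\{(u,c):g(u)=0\}$ is a vector bundle over $T$. The degenerate solutions form the hypersurface $\Sigma\subset\mathcal U$ on which the vectors
\[
\nabla_i:=\sum_{a\in A_i}c_{i,a}u^{\bar a}\,\bar a\in\bar L_{\{i\}}\otimes\C
\]
are linearly dependent. For fixed $u$, the tuple $(\nabla_i)$ is a surjective linear function of $c$ on the fibre of $\mathcal U$. For $J\neq\varnothing$, consider the locus where $\sum_{i\in J}\lambda_i\nabla_i=0$ for some $\lambda\in(\Cs)^J$. It is the image of a vector bundle over $T\times(\Cs)^J$, so it is irreducible. Its codimension is at least $\rk\bar L_J-|J|+1$, which exceeds $1$ for proper $J$. Hence $\Sigma$ is the closure of the locus with $J=\{1,\dots,n\}$, and is irreducible.

By Step 2, the map $\Sigma\to D$ has a fibre with an isolated point. It is thus generically finite, and $D$ is an irreducible hypersurface. By semicontinuity, a generic point of $\Sigma$ is a solution of multiplicity exactly $2$.

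If $c\in D$ is generic, then every point $(u,c)\in\Sigma$ over it is generic in $\Sigma$. On $\mathcal U$ we have $\sum_au^{\bar a}dc_{i,a}+\langle\nabla_i,d\log u\rangle=0$. Combining these equations with the coefficients $\lambda_i$ shows that the tangent hyperplane of $D$ at $c$ is \eqref{eq:tangent} with $E=A$. Since $\bar L=\Z^n$, this hyperplane determines $u$, so the degenerate solution is unique. The equation of $D$ involves all the coefficients, so no translate of $D$ lies in a set $Z_v$. In particular, a generic $c\in D$ has $\nu-2$ further solutions, all simple.

\textit{Step 4: the meridians.} Near the double solution, $\mathcal U\to\C^A$ is a two-sheeted covering branched along $D$, with smooth total space. A small loop around $D$ therefore exchanges two solutions along short paths, and moves the others along contractible loops. So the increment of a meridian takes the values $\delta$ at $u$, $-\delta$ at $u'$ and $0$ elsewhere, for some triple $(u,u',\delta)$. By Step 1, every triple occurs. These increments induce all transpositions. Products of two of them with the same pair $(u,u')$ generate all integer-valued increments with sum zero. Hence they generate $W$.
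\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Taking $x^d$ as the unknown reduces the computation of $B_\vp$ to the case $d=1$, since it preserves $\ind$. The map $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective, so $\ind(B_\vp)=\vt\Z$. It remains to show that $B_\vp$ contains $\ker(\ind)$. This is clear for $N=1$, so let $N\geqslant2$. Then $|\uA|\geqslant3$.

We use Section \ref{sec:branching} with $n=1$. As the family is not isotrivial, some $c(y)/c(y_0)$ lies outside $\cG$. By Proposition \ref{prop:disc} and Lemma \ref{lem:type}, the discriminant $D$ is not $S$-invariant. By Theorem \ref{thm:zariski}, the group $B_\vp$ contains the braids of all meridians of $D$.

A generic polynomial of $D$ has a single double root. Moving its constant term along a small circle gives a meridian of $D$ whose braid is a half-twist. The map $\pi_1(U)\to B^\star_\cN$ is surjective by \cite{EL1}; this is also the case of independent coefficients in \cite[Theorem 1.3]{EL}. Hence $B_\vp$ contains the whole conjugacy class of this half-twist. This is the class of meridians of the irreducible discriminant in $\mathrm{Sym}^N\Cs\simeq\C^{N-1}\times\Cs$. It generates the kernel of $B^\star_\cN\to\pi_1(\mathrm{Sym}^N\Cs)=\Z$, and this map is $\ind$.

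The formula for $G_\vp$ follows by the computation of Section \ref{sec:cor}, with $K=\mu_d$ and $\cI=\vt\Z$.\qed

\section{Proofs for several equations}

We return to the notation of Section \ref{sec:several}. Since the chain $(I_j)$ cannot be refined, each block satisfies \eqref{eq:irr}. Let $\T_j$ be the torus of coefficients of the $j$-th block, and let $U_j\subset\T_j$ be its open set from Section \ref{sec:branching}. Put $\Lambda_j:=L_{J_j}\cap M_{j-1}$.

Let $\Omega_0\subset\T\times(\Cs)^k$ be a dense open set over which the solutions of the equations in $F$ are simple and form a finite covering. We choose it so that it imposes no condition on the coefficients of the other equations. Inductively, let $\Omega_j\subset\Omega_{j-1}$ be the locus where the coefficients of the $j$-th block lie in $U_j$ at every solution $z$ of the equations in $I_{j-1}$.

Let $\mathcal L$ be the finite list of the lattices $L_I+P$, $L_{J_j}$, $\Lambda_j$ and $\Lambda_R$. Choose a dense open set $\Omega\subset\Omega_r$ with the following property: two solutions that agree on some $\Lambda\in\mathcal L$ at a point of $\Omega$ agree on $\Lambda$ identically nearby. We take $(t,y_0)\in\Omega$. Every element of $\widehat B_A$ is then the increment of a loop in $\Omega$ along which $t$ is constant.

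\subsection{Coincidences}

\begin{lemma}\label{lem:coincidence}
{\rm(a)} Suppose that $p,p'\in\cN$ agree on $\Lambda\in\mathcal L$. Then there is a square set $I$ such that $\Lambda\subset\Q(L_I+P)$ and $p,p'$ agree on $L_I+P$. In particular, if $\Delta$ satisfies {\rm(i)}, then $\Delta(p)|_\Lambda$ and $\sigma_\Delta(p)|_\Lambda$ depend only on $p|_\Lambda$.

{\rm(b)} For $m\in M$, the function $p^m$ of $(t,y)$ is locally independent of $y$ if and only if $m\in\Q L_F$.
\end{lemma}

\begin{proof}
Rado's theorem \cite{Ra} states that finitely many subspaces admit linearly independent representatives if and only if any $s$ of them span a space of dimension at least $s$. Apply it to subspaces $V_i$, $i\in J$, that satisfy this condition, together with a line $\C m$. We obtain the following statement, which is trivial for $m=0$.

\smallskip
$(*)$ If $m$ and the vectors $\nabla_i$, $i\in J$, are dependent for all choices of $\nabla_i\in V_i$, then there is $I\subset J$ such that $\sum_{i\in I}V_i$ has dimension $|I|$ and contains $m$.
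\smallskip

View $p$ as a germ of a function of $(t,y)$, and put $\nabla_i:=\sum_{a\in A_i}t_{i,a}p^a\,a\in L_{\{i\}}\otimes\C$. The germ parametrises a Euclidean open subset of the irreducible variety $\{(t,p):f(p)=0\}$. So the values of $(\nabla_i)$ are Zariski-dense in $\prod_iL_{\{i\}}\otimes\C$. As $p$ is a simple solution, the $\nabla_i$ form a basis of $(M/P)\otimes\C$. Write $m=\sum_i\lambda_i\nabla_i+\eta$ with $\eta\in P\otimes\C$. Differentiating the equations gives
\begin{equation}\label{eq:diff}
d\log p^m=-\sum_{i,a}\lambda_i\,p^a\,dt_{i,a}+\langle\eta,d\log y\rangle .
\end{equation}

(a) Let $m\in\Lambda$. Since $p^m=p'^m$ identically, \eqref{eq:diff} gives $\lambda_ip^a=\lambda_i'p'^a$ for all $a\in A_i$. As $0\in A_i$, the solutions $p$ and $p'$ agree on $L_J+P$, where $J:=\{i:\lambda_i\not\equiv0\}$. By $(*)$ in $(M/P)\otimes\C$, there is a square set $I\subset J$ with $m\in\Q(L_I+P)$. Take the union of these sets over a basis of $\Lambda$.

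(b) By \eqref{eq:diff}, the function $p^m$ is independent of $y$ if and only if $\eta\equiv0$. In that case $(*)$ in $M\otimes\C$ gives a frozen set $I$ with $m\in\Q L_I\subset\Q L_F$. Conversely, the $\nabla_i$ with $i\in F$ form a basis of $L_F\otimes\C$, so $\eta\equiv0$ for $m\in\Q L_F$.
\end{proof}

\subsection{Obstructions}\label{sec:obstructions}
We first justify \eqref{eq:Q}. The polynomial $R$ is semi-invariant under $\cG$. So the difference $(e_{i,a})$ of two of its exponents satisfies $\sum_ae_{i,a}=0$ for each $i$, and $\sum_{i,a}e_{i,a}\bar a=0$. Therefore $\sum e_{i,a}a'=\sum e_{i,a}a$ belongs to $\Lambda_R$.

\begin{lemma}\label{lem:obstructions}
Every $\Delta_\gamma\in\widehat B_A$ satisfies {\rm(i)--(iii)}, with
\[
\ell_R(z)=\frac1{2\pi\sqrt{-1}}\int_{\gamma_z}d\log Q_R .
\]
Moreover, the set of increments satisfying {\rm(i)--(iii)} is closed under products.
\end{lemma}

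\begin{proof}
Two solutions that agree on $\Lambda\in\mathcal L$ at the base point agree on $\Lambda$ all along $\gamma$. This gives (i), and shows that $\ell_R(z)$ depends only on $z|_{\Lambda_R}$. Lemma \ref{lem:coincidence}(b) gives (ii) and the vanishing of $\ell_R$ for frozen $R$. Integrating the logarithmic derivative of \eqref{eq:poisson} along $\gamma_z$ gives \eqref{eq:sum}.

Conditions (i) and (ii) clearly pass to a product $\Delta\Delta'$. For (iii), take the functions $\ell_R(z)+\ell'_R(\sigma_\Delta z)$. They depend only on $z|_{\Lambda_R}$ by Lemma \ref{lem:coincidence}(a).
\end{proof}

\subsection{Two families of loops}
Fix $j\geqslant1$. For $z\in\cN_{j-1}$, let $\cN_z\subset\cN_j$ be the fibre over $z$. It is the set of solutions of a system in $U_j$, and we denote the corresponding group $W$ by $W_z$. Call a loop of parameters \textit{$j$-trivial} if its increment vanishes on $M_{j-1}$.

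\begin{proposition}\label{prop:loops}
The following holds for generic $t$ and every $z\in\cN_{j-1}$.

{\rm(a)} Let $R\in\cR_j$ be non-frozen. There is a $j$-trivial loop along which the winding number of $Q_{R'}(z')$ is $1$ if $R'=R$ and $z'|_{\Lambda_R}=z|_{\Lambda_R}$, and is $0$ for all other pairs $(R',z')\in\cR_j\times\cN_{j-1}$.

{\rm(b)} Every element of $W_z$ is induced on $\cN_z$ by a $j$-trivial loop whose increment vanishes on $\cN_{z'}$ whenever $z'|_{\Lambda_j}\neq z|_{\Lambda_j}$.
\end{proposition}

\begin{proof}
Write $\Omega_{j-1}=\Omega'\times\T_j$. Let $\wt\Omega'\to\Omega'$ be a connected finite covering on which all elements of $\cN_{j-1}$ become regular maps $\omega\mapsto z(\omega)$. Put $X:=\wt\Omega'\times\T_j$, let $\wt\Omega\subset X$ be the preimage of $\Omega$, and lift the base point. The coefficients of the $j$-th block at $z$ define a map
\[
c_z:X\to\T_j,\qquad(\omega,\tau)\mapsto\tau\cdot s(z(\omega)),\qquad\text{where }s(z):=(z^{a'})_{i,a}.
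\]
Let $Z$ be one of the hypersurfaces $\{R=0\}$ that meet $\T_j$, or the discriminant $D$ if $\nu\geqslant2$. Let $E$ be its type, and put $\Lambda_Z:=\Lambda_R$ or $\Lambda_Z:=\Lambda_j$ accordingly. By Lemma \ref{lem:move}, the set $Z(z):=c_z^{-1}(Z)$ is an irreducible hypersurface of $X$. It is disjoint from $\wt\Omega$.

\textit{When two of these hypersurfaces coincide.} Let $\zeta$ be a character of $M_{j-1}$. The point $s(\zeta)$ agrees on $E$ with an element of $\cG$ if and only if $\zeta$ extends to a character of $M_j$ that is constant on each $E_i$. This happens if and only if $\zeta$ is trivial on $\Lambda_Z$. By Lemma \ref{lem:type} and the choice of $\Omega$, we conclude that
\begin{equation}\label{eq:equal}
Z(z)=Z'(z')\quad\Longleftrightarrow\quad Z=Z'\text{ and }z|_{\Lambda_Z}=z'|_{\Lambda_Z}\text{ at the base point.}
\end{equation}

\textit{When they dominate $\T$.} Suppose that $\Lambda_Z\not\subset\Q L_F$, and fix generic values of all coefficients outside the $j$-th block. By Lemma \ref{lem:coincidence}(b), the restriction $z(\omega)|_{\Lambda_Z}$ is non-constant on a component of the corresponding fibre of $\wt\Omega'$. By the previous paragraph, the translate $s(z(\omega))^{-1}Z$ varies along this component. Lemma \ref{lem:move} then shows that $Z(z)$ dominates $\T$.

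This applies to every non-frozen $R$; note that $\Lambda_R\neq0$, so $R$ is not a single variable and its zero set meets $\T_j$. It also applies to $D$. Indeed, $L_{F\cup J_j}\cap M_{j-1}=L_F+\Lambda_j$. If $\Lambda_j$ were contained in $\Q L_F$, the set $F\cup J_j$ would be frozen, contrary to the maximality of $F$.

By Lemma \ref{lem:nori}, for generic $t$, all meridians of these hypersurfaces $Z(z)$ are represented by loops in $\wt\Omega$ along which $t$ is constant. These loops are contractible in $X$, where every $z'$ is a regular map to a torus. Hence they are $j$-trivial.

(a) The regular function $Q_{R'}(z')$ on $X$ is $R'\circ c_{z'}$ times an invertible function. Either it has no zeros, or its divisor is $Z'(z')$ with multiplicity one, where $Z'=\{R'=0\}$. By \eqref{eq:equal}, a meridian of $Z(z)$, with $Z=\{R=0\}$, has the required winding numbers.

(b) We may assume that $\nu\geqslant2$. Suppose that $z'|_{\Lambda_j}\neq z|_{\Lambda_j}$. Then $c_{z'}$ maps a generic point of $D(z)$ outside $D$, by \eqref{eq:equal}, and outside all the $Z_v$, by Proposition \ref{prop:disc}. So it maps a small transversal disc into $U_j$, and the meridians of $D(z)$ have zero increment on $\cN_{z'}$.

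On the other hand, the automorphism $(\omega,\tau)\mapsto(\omega,c_z(\omega,\tau))$ identifies $\wt\Omega$ with a dense open subset of $\wt\Omega'\times U_j$. Hence $c_z$ induces a surjection $\pi_1(\wt\Omega)\to\pi_1(U_j)$, which sends the meridians of $D(z)$ onto those of $D$. Their increments generate $W_z$ by Proposition \ref{prop:disc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The conditions are necessary by Lemma \ref{lem:obstructions}. Conversely, let $\Delta$ satisfy (i)--(iii). By the same lemma, we may multiply $\Delta$ by elements of $\widehat B_A$ without losing these conditions. We show by induction on $j$ that we can make $\Delta$ vanish on $M_j$ in this way. The case $j=r$ is the theorem.

By (i) for $I=\varnothing$, all the $\Delta(p)$ restrict on $P$ to the same vector $h$. This vector is integral, because all points of $\cN$ lie over $y_0$. Multiply $\Delta$ by the increment of a loop of class $-h$ in $\pi_1((\Cs)^k)$. The product vanishes on $P$ and, by (ii), on $L_F$. Hence it vanishes on $M_0$.

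Suppose that $\Delta$ vanishes on $M_{j-1}$. Then $\sigma_\Delta$ preserves each fibre $\cN_z$, and the functions $\ell_R$ take integer values. By Proposition \ref{prop:loops}(a), there is a $j$-trivial loop along which each $Q_R(z)$ has winding number $-\ell_R(z)$. After multiplying by its increment, \eqref{eq:sum} and Lemma \ref{lem:obstructions} give $\sum_{p\in\cN_z}\Delta(p)=0$ on $M_j$ for every $z$.

Two points of $\cN_z$ in the same orbit of the group $K$ of the block agree on $M_{j-1}+L_{J_j}$, which contains $L_{I_j}+P$. By (i), the restriction of $\Delta$ to $\cN_z$ is $K$-invariant. It therefore belongs to $W_z$.

Group the elements of $\cN_{j-1}$ into classes according to their restrictions to $\Lambda_j$, and choose one element in each class. By Proposition \ref{prop:loops}(b), we can make $\Delta$ vanish on $\cN_z$ for all the chosen $z$, one class at a time.

Let $z'$ be in the class of a chosen $z$, and let $p'\in\cN_{z'}$. Since $z/z'$ is trivial on $\Lambda_j$, it extends to a character $\chi$ of $M_j$ that is trivial on $L_{J_j}$. Then $p:=\chi p'$ lies in $\cN_z$ and agrees with $p'$ on $L_{J_j}$. By Lemma \ref{lem:coincidence}(a), we have $\Delta(p')=\Delta(p)=0$ on $L_{J_j}$. As $L_{J_j}+M_{j-1}$ has finite index in $M_j$, the increment $\Delta$ vanishes on $M_j$.\qed

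\subsection{Proof of Corollary \ref{cor:irr}}\label{sec:cor}
Here $F=\varnothing$, $r=1$ and $\cN_0=\{y_0\}$. Condition (i) says that $\Delta$ is $K$-invariant and that its $y$-component is a constant $h\in\Z^k$. Condition (ii) is empty. In (iii), each $\ell_R$ is an arbitrary integer if $\Lambda_R\neq0$, and is zero otherwise. This gives $B_A$.

For a $K$-invariant increment, we have $\underline{\ind}(\sigma_\Delta)=\ee(\ind(\Delta)/|K|)$. This proves one inclusion for $G_A$. Conversely, let $\sigma$ be $K$-equivariant, with $\underline{\ind}(\sigma)=\ee(v/|K|)$ and $v\in\cI$. Choose a $K$-invariant increment $\Delta$ inducing $\sigma$. Then $(v-\ind(\Delta))/|K|$ is an integer vector. Adding it to $\Delta$ on one $K$-orbit gives an element of $B_A$ that induces $\sigma$.\qed

\section{Proof for special coefficients}

We prove Theorem \ref{thm:all} using the following case of \cite[Theorem 1.5]{FMZ}, where $[e]$ denotes the $e$-th power map of a torus.

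\begin{theorem}[Fuchs--Mantova--Zannier]\label{thm:fmz}
Let $\pi:\mathcal W\to\T$ be a finite surjective morphism of degree $e$ onto a torus, such that $[e]^*\mathcal W$ is irreducible. There is a finite union of proper algebraic subgroups of $\T$ such that, for every subtorus $S$ not contained in it and every $\theta\in\T$, the set $\pi^{-1}(\theta S)$ is irreducible.
\end{theorem}

We also need an elementary observation. Let $V$ be a dense open subset of a torus $S$, and let $\pi_1(V)\to G$ be a homomorphism to a finite group of order $g$. Denote by $G^0(V)$ the image of the kernel of $\pi_1(V)\to\pi_1(S)$.

\begin{lemma}\label{lem:isogeny}
For every surjective homomorphism of tori $\psi:S'\to S$, the image of $\pi_1(\psi^{-1}V)$ in $G$ contains $G^0(V)$. It equals $G^0(V)$ if $\psi=[g]$.
\end{lemma}

\begin{proof}
The map $\psi$ is a projection followed by an isogeny. So the image of $\pi_1(\psi^{-1}V)$ in $\pi_1(V)$ is the preimage of $\psi_*\pi_1(S')$. The image of $\pi_1(V)$ in $G$, taken modulo $G^0(V)$, is a quotient of $\pi_1(S)$ whose order divides $g$. Both claims follow.
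\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\T:=(\Cs)^A$, and choose a non-zero Laurent polynomial $\Phi$ such that the system $\sum_ac_{i,a}x^{\bar a}=0$ has $N$ simple solutions on $U:=\T\setminus\{\Phi=0\}$. Let $G$ be its monodromy group, $g:=|G|$ and $G^0:=G^0(U)$. Write $b:(\Cs)^k\to\T$ for the homomorphism $y\mapsto(y^{b_{i,a}})$, and $S$ for its image.

We put in $\mathcal E$ the differences between distinct exponents of $\Phi$. Then no cancellation occurs in $\Phi(t\,b(y))$, so every coset $tS$ meets $U$. Let $G_t\subset G$ be the Galois group of the system with coefficients $t\,b(y)$. The group $G/G^0$ is a quotient of $\pi_1(\T)$. The image of $G_t$ in it is that of $b_*\Z^k$, which does not depend on $t$. It thus suffices to prove that $G_t\supset G^0$ for all $t$.

By Lemma \ref{lem:isogeny}, the monodromy group over $\wt U:=[g]^{-1}U$ is $G^0$, and remains $G^0$ after any further isogeny. Let $\mathcal W\to\T$ be the normalisation of $\T$ in the corresponding connected Galois covering of $\wt U$. Its pullback under any isogeny is irreducible, so Theorem \ref{thm:fmz} applies. For each exceptional subgroup, we add to $\mathcal E$ a non-trivial character vanishing on it. Then $S$ is not exceptional, and the monodromy group over $\theta S\cap\wt U$ is $G^0$ for every $\theta$.

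Given $t$, choose $\theta$ with $\theta^g=t$, and put $V:=\{s\in S:ts\in U\}$. The preimage of $V$ under the map $[g]$ of $S$ is $\{s\in S:\theta s\in\wt U\}$. By Lemma \ref{lem:isogeny}, we get $G^0(V)=G^0$. The same lemma with $\psi=b$ gives $G_t\supset G^0$.
\end{proof}

\end{document}
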